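\documentclass[fleqn,reqno,a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\J}{\mathrm{J}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$N$-component generalizations of the third-order Burgers equation]{Bi-Hamiltonian Integrable $N$-Component Generalizations of the Third-Order Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\ge2$ we construct an $N$-component system which reduces to the third-order Burgers equation and has a Lax pair, a bi-Hamiltonian structure and an infinite local Magri scheme. We determine its polynomial symmetries and conservation laws. The case $N=2$ is the system of Talati and Turhan, which turns out to be a Miura modification of the Karasu (Kalkanl\i) system.
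\end{abstract}

\maketitle

\section{Introduction}

A Magri scheme \cite{Mag} is a chain of evolution equations
\begin{equation*}
\mathbf{u}_{t_j}=F_j=\J\,\delta h_j=\K\,\delta h_{j-1},\qquad j=1,2,3,\dots,
\end{equation*}
where $\delta$ is the variational derivative and every linear combination of $\J$ and $\K$ is a Hamiltonian operator. Its members are called bi-Hamiltonian. An infinite chain supplies each of them with commuting symmetries $F_j$ and conserved densities $h_j$. Nonlocal Hamiltonian operators are understood below in the sense of De Sole and Kac \cite{DSK}.

Talati and Turhan \cite{TT1} discovered that the system
\begin{equation}\label{TT}
\begin{aligned}
u_t&=u_{xxx}+3uu_{xx}+3u_x^2+3u^2u_x+v_{xx}+(uv)_x,\\
v_t&=v_{xxx}-3uv_{xx}+3u_{xx}v+6uu_xv+3u^2v_x+4vv_x,
\end{aligned}
\end{equation}
which becomes the third-order Burgers equation at $v=0$, is bi-Hamiltonian. They verified the Jacobi identity by direct calculation and listed the first few densities. They also stated, without proof, that there are no symmetries of even order. In their later classification of two-component Burgers systems with a nondiagonal leading matrix \cite{TT2}, the system is described as apparently new. Neither paper gives a Lax pair for it. The multi-component Burgers systems classified in \cite{Svi,TW} have diagonal leading matrices, and we know of no extension of \eqref{TT} to more than two components.

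Here we give such an extension for every number $N$ of components. We prove that it is bi-Hamiltonian and obtain its whole Magri scheme in closed form (Proposition~\ref{main}). We then show that the scheme contains all polynomial symmetries without constant term and, apart from the Casimirs, all polynomial conservation laws (Proposition~\ref{complete}). For $N=2$ this recovers both operators of \cite{TT1} and proves the statement on even orders.

Several ingredients are known. Ratios of differential operators as KP Lax operators, with the difference of two Gelfand--Dickey brackets as a Hamiltonian structure, were studied in \cite{BLX,Dic2,Kri}. Nested forms of such operators occur in the multi-boson KP hierarchies \cite{ANP}. Constrained BKP hierarchies, and related vector systems with Lax pairs, are treated in \cite{LW,Tsu}. Restriction of Poisson structures to the fixed points of an involution is familiar from the Toda and Volterra lattices \cite{DF}. In our case the involution preserves one operator of a local pencil and reverses the other, so the latter does not restrict. We obtain the second structure by applying Dirac reduction \cite{DSKV} to the whole pencil.

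\section{The two-component case and a known system}

Let $D=\mathrm{d}/\mathrm{d}x$, and let $*$ denote the formal adjoint. Put
\begin{equation}\label{miura}
w=u_x+\tfrac13v,\qquad z=v+\tfrac32u^2,
\end{equation}
and consider the operators
\begin{align*}
P&=(D-u)D(D+u)=D^3+(2w-\tfrac23z)D+(w-\tfrac13z)_x,\\
B&=(D-u)(D+u)-\tfrac13v=D^2+U,\qquad U=w-\tfrac23z,\\
T&=D^3+3wD+(3w+z)_x .
\end{align*}
As a special case of Section~\ref{flows}, system \eqref{TT} implies $P_t=TP+PT^*$ and $B_t=TB+BT^*$. Hence $L=PB^{-1}$ satisfies $L_t=[T,L]$. The equation for $B$ reads
\begin{equation*}
U_t=w_{xxx}+\tfrac13z_{xxx}+6ww_x-2zw_x-\tfrac43zz_x,
\end{equation*}
and $w_t$ is found directly from \eqref{TT}. Since $z=\frac32(w-U)$, we get
\begin{equation}\label{KK}
\begin{aligned}
w_t&=w_{xxx}+z_{xxx}+2(wz)_x,\\
z_t&=z_{xxx}-9ww_x+6zw_x+3wz_x+2zz_x .
\end{aligned}
\end{equation}
This is the Karasu (Kalkanl\i) system \cite{Kar}. Its zero curvature representation, recursion operator and bi-Hamiltonian form are due to \cite{Sak}, \cite{KKS} and \cite{Ser}, respectively. In \cite{TT1} a different Burgers type system is related to \eqref{KK}. Formula \eqref{miura} shows that \eqref{TT} is a modification of \eqref{KK} as well. The factorized form of $P$ and $B$ suggests how to add components.

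\section{The new systems}

Fix $N\ge2$ and put $m=\lfloor N/2\rfloor$, $\eps=(-1)^N$. The fields are $u_1,\dots,u_m$, $v_1,\dots,v_m$ and, if $N$ is odd, also $v_0$. We write $\mathbf u$ for the column of all fields and $\V$ for the algebra of differential polynomials in them over $\mathbb C$. We give $D$ and $u_k$ weight $1$, and give $v_k$ weight $2k$ for even $N$ and $2k+2$ for odd $N$.

Let $s_0=v_1$ for even $N$ and $s_0=v_0$ for odd $N$, and define
\begin{equation}\label{sr}
r_0=s_{0,x},\qquad s_k=s_{k-1}+3u_{k,x},\qquad r_k=r_{k-1}+s_{k,x}+3u_ku_{k,x}.
\end{equation}
The new system is
\begin{equation}\label{sys}
\begin{aligned}
u_{k,t}&=\big(u_{k,xx}+3u_ku_{k,x}+u_k^3+s_{k-1}u_k+r_{k-1}\big)_x,\\
v_{k,t}&=v_{k,xxx}-3u_kv_{k,xx}+(3u_k^2+s_{k-1})v_{k,x}+(2r_k-s_{k,x})v_k+3v_{k+1,x},\\
v_{0,t}&=v_{0,xxx}+2v_0v_{0,x}+3v_{1,x}\qquad\text{(for odd $N$ only)},
\end{aligned}
\end{equation}
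where $1\le k\le m$ and $v_{m+1}=0$. For $N=2$ it is \eqref{TT}. No proper subset of these equations is closed, because each of them contains $s_0$, and the equation for $v_k$ contains $v_{k+1}$ and $u_k$. Setting $v_m=0$ leaves the system with $N-2$ components together with a driven equation for $u_m$.

Put $A_k=D-u_k$, $\bar A_k=D+u_k$ and $\mu_k=-\eps v_k/3$. Let $B_0=1$ for even $N$ and $B_0=D^2+v_0/3$ for odd $N$, and define
\begin{equation*}
B_k=A_kB_{k-1}\bar A_k+\mu_k,\qquad B=B_m,\qquad P=A_m\cdots A_1D\bar A_1\cdots\bar A_m,\qquad L=PB^{-1}.
\end{equation*}
Then $P$ is skew-adjoint of order $\ell=2m+1$, $B$ is self-adjoint of order $d=\ell-\eps$, and $L^\eps=D+O(D^{-1})$. For a pseudodifferential operator $X$, we write $X_+$ for its differential part, $\res X$ for the coefficient of $D^{-1}$, and $\Tr X=\int\res X\,\mathrm dx$.

\begin{prop}\label{main}
For every $N\ge2$ there are matrix differential operators $\J,\Theta,\Xi$ over $\V$, given by \eqref{H0}, \eqref{H1} and \eqref{blocks} below, with the following properties.

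\emph{(a)} $\Xi$ is invertible as a pseudodifferential operator, and $\J$ and $\K=-\frac23\Theta\,\Xi^{-1}\Theta^*$ are compatible Hamiltonian operators.

\emph{(b)} The densities
\begin{equation*}
h_j=\frac{3\eps}{2(2j+1)}\res L^{\eps(2j+1)},\qquad j=0,1,2,\dots,
\end{equation*}
form an infinite Magri scheme:
\begin{equation*}
\K\,\delta h_j=\J\,\delta h_{j+1}\quad(N\text{ even}),\qquad \J\,\delta h_j=\K\,\delta h_{j+1}\quad(N\text{ odd}).
\end{equation*}

\emph{(c)} The flows $F_j=\J\,\delta h_j$ commute, are linearly independent and conserve every $h_i$. Along $F_j$ we have $L_t=[(L^{\eps(2j+1)})_+,L]$. The flow $F_0$ is $\mathbf u_x$, and $F_1$ is the system \eqref{sys}.

\emph{(d)} When all fields except $u_m$ are set to zero, $F_j$ reduces to the Burgers equation of order $2j+1$, $u_{m,t}=D(D+u_m)^{2j+1}(1)$, and no constraint remains.

\emph{(e)} For $N=2$, $\J$ and $\K$ are the operators of \cite{TT1}.
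\end{prop}

An equality $\K\omega=F$ means that $\Xi\eta=-\Theta^*\omega$ and $F=\frac23\Theta\eta$ for some vector $\eta$ with entries in $\V$. The proof occupies the rest of this section.

\subsection{A local pencil}

For differential operators $M,M'$ put
\begin{equation*}
\Ad(M,M';Y)=(MY)_+M'-M(YM')_+ .
\end{equation*}
We use the Adler--Gelfand--Dickey theorem \cite{Dic1}. Let $M$ have a fixed order, a fixed nonzero constant leading coefficient, and free lower coefficients. Then $Y\mapsto\Ad(M,M;Y)$ is a Hamiltonian operator, where $Y$ is the gradient of a functional with variation $\Tr(Y\delta M)$.

We also need the Kupershmidt--Wilson identity \cite{KW}. For $M=(D+q_1)\cdots(D+q_n)$, let $M_{<i}$ and $M_{>i}$ be the products of the factors before and after the $i$th one. Put $W_i=M_{>i}YM_{<i}$, $Z_{i-1}=(D+q_i)W_i$ and $Z_i=W_i(D+q_i)$. Then
\begin{equation}\label{KW1}
(Z_{i-1})_+(D+q_i)-(D+q_i)(Z_i)_+=-(\res W_i)_x .
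\end{equation}
Multiplying by $M_{<i}$ on the left and $M_{>i}$ on the right, and summing over $i$, gives
\begin{equation}\label{KW2}
\Ad(M,M;Y)=-\sum_iM_{<i}\,(\res W_i)_x\,M_{>i}.
\end{equation}
Here $\res W_i$ is the variational derivative with respect to $q_i$ of the functional with gradient $Y$.

Now enlarge the set of fields. Let
\begin{equation*}
\hat P=(D+a_1)\cdots(D+a_\ell),\qquad \hat B=\beta D^d+\cdots,
\end{equation*}
where the $a_i$ and the lower coefficients of $\hat B$ are free generators. For odd $N$ we take $\beta=1$. For even $N$, $\beta$ is one more generator, which is invertible and has weight $0$. Call the resulting differential algebra $\hat\V$. We write variations as $\sum_i\int f_i\,\delta a_i\,\mathrm dx+\Tr(Y\delta\hat B)$, and put $y_i=\res(\hat P_{>i}Y\hat P_{<i})$.

For a constant $c\ne0$ the operator $B'=\hat B+c\hat P$ has a nonzero constant leading coefficient, and the $a_i$ together with the lower coefficients of $B'$ generate the same polynomials as before. In these variables take the direct sum of $-D$ for each $a_i$ and $-\Ad(B',B';\cdot)$ for $B'$. This is a Hamiltonian operator. The gradient in the new variables is $(f_i-cy_i,Y)$, and $\hat B_t=B'_t-c\hat P_t$. By \eqref{KW2} the terms with $c^2$ cancel. So in the old variables the operator is $\HH_0+c\HH_1$, where
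\begin{align}
\HH_0:\quad&a_{i,t}=-f_{i,x},&&\hat B_t=-\Ad(\hat B,\hat B;Y),\label{H0}\\
\HH_1:\quad&a_{i,t}=y_{i,x},&&\hat B_t=\sum_i\hat P_{<i}f_{i,x}\hat P_{>i}-\Ad(\hat B,\hat P;Y)-\Ad(\hat P,\hat B;Y).\label{H1}
\end{align}
For even $N$ the row and the column of $\beta$ in $\HH_0$ vanish, since $\Ad(\hat B,\hat B;Y)$ has order less than $d$.

Put $\hat L=\hat P\hat B^{-1}$, $\tilde L=\hat B^{-1}\hat P$ and $X_k=\hat B^{-1}\hat L^{k-1}$. For an integer $k\neq0$ the functional $\Phi_k=\frac1k\Tr\hat L^k$ has variation $\Tr(X_k\delta\hat P-X_{k+1}\delta\hat B)$. Moreover, $\hat PX_k=\hat BX_{k+1}=\hat L^k$ and $X_k\hat P=X_{k+1}\hat B=\tilde L^k$. By \eqref{KW1}, the flow $\HH_0\delta\Phi_k$ is
\begin{equation}\label{flow}
a_{i,t}=(Z_{i-1})_+(D+a_i)-(D+a_i)(Z_i)_+,\qquad \hat B_t=(\hat L^k)_+\hat B-\hat B(\tilde L^k)_+,
\end{equation}
where $Z_i=\hat P_{<i+1}^{-1}\hat L^k\hat P_{<i+1}$. We claim that
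\begin{equation}\label{lenard}
\HH_1\delta\Phi_k=\HH_0\delta\Phi_{k+1}\qquad(k\ne0,-1).
\end{equation}
The $a_i$-components on both sides equal $-D\res(\hat P_{>i}X_{k+1}\hat P_{<i})$. By \eqref{KW2}, the $\hat B$-component on the left is
\begin{equation*}
-\Ad(\hat P,\hat P;X_k)+\Ad(\hat B,\hat P;X_{k+1})+\Ad(\hat P,\hat B;X_{k+1})=(\hat L^{k+1})_+\hat B-\hat B(\tilde L^{k+1})_+ ,
\end{equation*}
as required.

\subsection{Reduction of the pencil}\label{reduction}

Define an involution of $\hat\V$ by $\sigma(a_i)=-a_{\ell+1-i}$ and $\sigma(\hat B)=\hat B^*$. Then $\sigma(\hat P)=-\hat P^*$ and $\sigma(\hat B+c\hat P)=(\hat B-c\hat P)^*$. We have $\Tr X^*=-\Tr X$ and $\Ad(M^*,M^*;-Y^*)=\Ad(M,M;Y)^*$. Therefore $\sigma$ preserves $\HH_0$, changes the sign of $\HH_1$, and multiplies $\Phi_k$ by $(-1)^{k+1}$.

Write
\begin{equation*}
\hat B=\sum_jD^jb_{2j}D^j+\sum_jD^j(b_{2j+1}D+Db_{2j+1})D^j,\qquad b_d=\beta .
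\end{equation*}
The generators $u_k=\frac12(a_{m+1+k}-a_{m+1-k})$ and $b_{2j}$ are even under $\sigma$. The generators $a_i+a_{\ell+1-i}$ $(i\le m)$, $a_{m+1}$ and $b_{2j+1}$ are odd. Let $\Sigma$ be the locus on which the odd generators vanish and $\beta=1$. On $\Sigma$ we have $\hat P=P$, and $\hat B$ is a general monic self-adjoint operator. The equation $\hat B=B$ is an invertible triangular substitution between the $b_{2j}$ $(2j<d)$ and the $v_k$. We therefore use $\mathbf u$ in place of the even generators other than $\beta$, and identify the functions on $\Sigma$ with $\V$.

An entry of $\HH_0$ between generators of opposite parity is odd, and so is an entry of $\HH_1$ between generators of equal parity. These entries vanish on $\Sigma$. Order the generators as $\mathbf u$, the odd ones, $\beta$. On $\Sigma$ we then have
\begin{equation}\label{blocks}
\HH_0=\begin{pmatrix}\frac32\J&0&0\\0&\Xi_0&0\\0&0&0\end{pmatrix},\quad
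\HH_1=\begin{pmatrix}0&\Theta_0&0\\-\Theta_0^*&0&\gamma\\0&-\gamma^*&0\end{pmatrix},\quad
\Xi=\begin{pmatrix}\Xi_0&\gamma\\-\gamma^*&0\end{pmatrix},\quad \Theta=(\Theta_0\ \ 0).
\end{equation}
This defines $\J$, $\Theta$ and $\Xi$. For odd $N$ the last row and column are absent, so that $\Xi=\Xi_0$ and $\Theta=\Theta_0$.

\emph{The symbol of $\Xi$ at $\mathbf u=0$ is nondegenerate.} At $\mathbf u=0$ we have $B=D^d$. The map
\begin{equation}\label{lin}
(q_1,\dots,q_d)\mapsto\sum_iD^{i-1}q_iD^{d-i}
\end{equation}
has nondegenerate symbol, because the polynomials $(\lambda+\xi)^{i-1}\lambda^{d-i}$ in $\lambda$ are linearly independent for $\xi\ne0$. By \eqref{KW2}, $\Ad(D^d,D^d;\cdot)$ is the composition of this map, $-D$, and the adjoint map. Hence $\J$ and $\Xi_0$ have nondegenerate symbols at $\mathbf u=0$. This settles the case of odd $N$.

Let $N$ be even and let $g$ be an arbitrary function. Applying $\HH_1$ to the gradient $f_i=0$, $Y=D^{-\ell}g$ of $\int g\beta\,\mathrm dx$ shows that $\gamma g$ is the vector field
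\begin{equation*}
a_{i,t}=g_x,\qquad \hat B_t=[B,g].
\end{equation*}
The same field results from applying $\HH_0$ to $f_i=-g$, $Y=D^{-d}g$. Up to its $\beta$-component, this is the gradient of $-\int g\rho\,\mathrm dx$, where $\rho=\sum_ia_i-2b_{d-1}$. Let $e$ be the constant row expressing $\rho$ through the odd generators. We have shown that $\gamma=-\Xi_0e^T$. Along this field $\rho_t=(\ell-d)g_x=g_x$, so $e\gamma=D$. The Schur complement of $\Xi_0$ in $\Xi$ is therefore $\gamma^*\Xi_0^{-1}\gamma=-(e\gamma)^*=D$, which proves the claim.

\emph{Dirac reduction.} We use \cite[Theorem 2.2]{DSKV} in the following form. Suppose that some of the generators are chosen as constraints, and that in the corresponding block form $\left(\begin{smallmatrix}H_{11}&H_{12}\\H_{21}&C\end{smallmatrix}\right)$ of a Hamiltonian operator the block $C$ is invertible as a matrix pseudodifferential operator. Then $H_{11}-H_{12}C^{-1}H_{21}$, taken modulo the differential ideal of the constraints, is Hamiltonian.

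We apply this to $\HH_0+c\HH_1$ with $c\neq0$. The constraints $\theta_i$ are the odd generators and, for even $N$, also $(\beta-1)/c$. On $\Sigma$ the blocks are $\frac32\J$, $c\Theta$, $-c\Theta^*$ and $\Xi$. It remains to invert $C$ off $\Sigma$.

Between generators of weights $n$ and $n'$, the entry of $\HH_0$ has weight $n+n'-1$ and that of $\HH_1$ has weight $n+n'-1+\eps$. Suppose that $N$ is even and the two generators have equal parity. Then the coefficient of $D^{n+n'}$ in the entry of $\HH_1$ is odd and depends only on $\beta$, so it vanishes. Let $n_i$ be the weight of $\theta_i$, except that $n_i=1$ for $(\beta-1)/c$. It follows that $C_{ij}$ has order at most $n_i+n_j-1$, that is,
\begin{equation*}
C=\diag(D^{n_i})\,\big(C^\sharp+O(D^{-1})\big)\,\diag(D^{n_j-1})
\end{equation*}
for a matrix $C^\sharp$ over $\hat\V$. On $\Sigma$ the matrix $C^\sharp$ is constant and equals the symbol of $\Xi$ at $\mathbf u=0$, $\xi=1$. So $\det C^\sharp$ restricts to a nonzero constant. Adjoining $(\det C^\sharp)^{-1}$ to $\hat\V$ makes $C$ invertible and does not change the quotient $\V$.

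Thus $\Xi$ is invertible, and
\begin{equation*}
\tfrac32\J+c^2\,\Theta\,\Xi^{-1}\Theta^*=\tfrac32(\J-c^2\K)
\end{equation*}
is Hamiltonian for every $c\ne0$. The Jacobi identity for this rational operator is a quadratic polynomial in $c^2$, so its three coefficients vanish. They are the Jacobi identities for $\J$ and $\K$ and the compatibility condition. This proves (a).

\subsection{The Magri scheme}

Let $k$ be odd, $k\neq-1$. By parity, the gradients on $\Sigma$ have the form $\delta\Phi_k=(\omega_k,0,\zeta)$ and $\delta\Phi_{k+1}=(0,\eta,0)$, with entries in $\V$. Here $\omega_k$ is the gradient of the restriction of $\Phi_k$ to $\Sigma$. Relations \eqref{lenard} for $k$ and $k+1$ give
\begin{equation*}
\Xi_0\eta-\gamma\zeta=-\Theta_0^*\omega_k,\qquad \gamma^*\eta=0,\qquad \Theta_0\eta=\tfrac32\J\omega_{k+2}.
\end{equation*}
Thus $\Xi$ maps $(\eta,-\zeta)$ to $-\Theta^*\omega_k$, and $\K\omega_k=\J\omega_{k+2}$. Since $\delta h_j=\frac32\omega_{\eps(2j+1)}$, this proves (b).

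\subsection{The flows}\label{flows}

Let $n=2j+1$. By \eqref{blocks}, $F_j$ is the restriction to $\Sigma$ of the flow \eqref{flow} with $k=\eps n$. Put
\begin{equation*}
L_i=(A_m\cdots A_{i+1})^{-1}L\,(A_m\cdots A_{i+1}),\qquad T_i=(L_i^{\eps n})_+,\qquad 0\le i\le m .
\end{equation*}
On $\Sigma$ we have $\tilde L=-L^*$, so \eqref{flow} gives
\begin{equation}\label{chain}
A_{i,t}=T_iA_i-A_iT_{i-1},\qquad B_t=T_mB+BT_m^*,\qquad P_t=T_mP+PT_m^* .
\end{equation}
Hence $L_t=[T_m,L]$, and every $\int h_i\,\mathrm dx$ is conserved. These functionals are therefore in involution with respect to the local Hamiltonian operator $\J$, and the flows commute. For $n=1$ all $T_i$ equal $D$, so $F_0=\mathbf u_x$.

Define $G_m=B$ and $G_{i-1}=A_i^{-1}G_i\bar A_i^{-1}$. These operators are self-adjoint, and
\begin{equation*}
G_i=B_i+E_i,\qquad E_m=0,\qquad E_{i-1}=A_i^{-1}(\mu_i+E_i)\bar A_i^{-1},\qquad L_0=DG_0^{-1}.
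\end{equation*}
Since $\bar A_i=-A_i^*$, descending induction from \eqref{chain} yields
\begin{equation}\label{G}
G_{i,t}=T_iG_i+G_iT_i^* .
\end{equation}

Suppose that all fields except $u_m$ vanish. Then $G_0$ is $1$ or $D^2$, and $T_i=D^n$ for $i<m$. So $u_{i,t}=0$ for $i<m$, and $G_{0,t}=0$. The derivatives $v_{i,t}$ enter $G_{0,t}$ at distinct orders, so they all vanish. Applying $A_{m,t}=T_mA_m-A_mD^n$ to a function $\phi$ with $\phi_x=u_m\phi$ gives $u_{m,t}=(D^n\phi/\phi)_x$. This proves (d). The $F_j$ are thus nonzero, and they are independent because their weights differ.

Now let $n=3$. For even $N$ we have $L_0^3=DS$, where $S=D^2+v_1+O(D^{-1})$ is self-adjoint and hence has zero residue. For odd $N$ we have $L_0^{-3}=SD^{-1}$, where $S$ is self-adjoint and $S_+=D^4+Dv_0D+(\text{a function})$. In both cases $T_0=D^3+s_0D+r_0$. The coefficients of the positive powers of $D$ in the first equation of \eqref{chain} now give $T_i=D^3+s_iD+r_i$, with $s_i,r_i$ as in \eqref{sr}. The constant term is the equation for $u_i$ in \eqref{sys}.

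Since $E_i=\mu_{i+1}D^{-2}+O(D^{-3})$, the differential part of \eqref{G} is
\begin{equation*}
B_{i,t}=T_iB_i+B_iT_i^*+3\mu_{i+1,x}.
\end{equation*}
For $i=0$ and odd $N$ this is the equation for $v_0$. For $i\ge1$ we substitute $B_i=A_iB_{i-1}\bar A_i+\mu_i$ and use the same relation for $i-1$:
\begin{align*}
\mu_{i,t}&=T_i\mu_i+\mu_iT_i^*-3A_i\mu_{i,x}\bar A_i+3\mu_{i+1,x}\\
&=\mu_{i,xxx}-3(u_i\mu_{i,x})_x+(3u_i^2+s_i)\mu_{i,x}+(2r_i-s_{i,x})\mu_i+3\mu_{i+1,x}.
\end{align*}
This is the equation for $v_i$ in \eqref{sys}, and (c) is proved.

\subsection{The operators for $N=2$}

Here $B=D^2+U$ with $U=u_x-u^2-v/3$. In the variables $(u,U)$, formula \eqref{H0} gives $\J=-\frac13\diag(D,\,D^3+4UD+2U_x)$. In the variables $(u,v)$ this is
\begin{equation*}
\J=\begin{pmatrix}-\frac13D&D^2+2Du\\-D^2+2uD&4vD+2v_x\end{pmatrix}.
\end{equation*}
All odd generators have weight one, so $\Xi$ is a constant matrix times $D$. The upper left block of $\Xi^{-1}$ is therefore found by inverting $\Xi_0$ on the odd gradients orthogonal to the constant column $\gamma D^{-1}$. These gradients are
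\begin{equation*}
f_1=f_3=g-y,\qquad f_2=-2g,\qquad Y=D^{-1}yD^{-1},
\end{equation*}
and in the coordinates $(g,y)$ the form $\Xi_0$ is $\left(\begin{smallmatrix}-6&2\\2&0\end{smallmatrix}\right)D$. Put $\Lambda=(D-2u)(D-u)$ and $\Omega=3vD+v_x$. Formula \eqref{H1} gives
\begin{equation*}
u_t=-D(D+u)y,\qquad U_t=\Lambda Df_1-\big(2uD^2+(3U-u^2)D+U_x\big)y,
\end{equation*}
and hence $v_t=-3\Lambda Dg-\Omega y$. Consequently
\begin{equation*}
\K=-\begin{pmatrix}0&D(D+u)\\3\Lambda D&\Omega\end{pmatrix}
\begin{pmatrix}0&\frac13\\\frac13&1\end{pmatrix}D^{-1}
\begin{pmatrix}0&D(D+u)\\3\Lambda D&\Omega\end{pmatrix}^{\!*}.
\end{equation*}
The entries are $\K_{21}=-\K_{12}^*$ and
\begin{align*}
\K_{11}&=-D^3+u^2D+uu_x-u_xD^{-1}u_x,\\
\K_{12}&=D(D+u)(\Lambda^*-D^{-1}\Omega^*),\qquad \K_{22}=\Omega\Lambda^*-\Lambda\Omega^*-\Omega D^{-1}\Omega^* .
\end{align*}
Multiplied out, they are the entries printed in \cite{TT1}. This proves (e) and completes the proof of Proposition~\ref{main}.\qed

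\medskip
Expanding $L_0=DG_0^{-1}$ gives the first densities, modulo total derivatives:
\begin{equation*}
\begin{array}{lll}
N\text{ even}:&h_0=\frac12v_1,&h_1=v_1u_{1,x}+\frac12u_1^2v_1+\frac13v_1^2+\frac12v_2,\\[4pt]
N\text{ odd}:&h_0=-\frac12v_0,&h_1=-\frac16v_0^2-\frac12v_1 .
\end{array}
\end{equation*}

\section{Symmetries and conservation laws}

\begin{prop}\label{complete}
Let $N\ge2$. Every symmetry $Q\in\V^N$ of \eqref{sys} without constant term is a linear combination of the $F_j$. In particular, there is no such symmetry of even weight. Every conserved density in $\V$ is, modulo constants and total derivatives, a linear combination of $u_1,\dots,u_m$ and the $h_j$.
\end{prop}

We use the symbolic method, as in \cite{SW}, and two lemmas.

\begin{lem}\label{nonres}
Let $D_t$ be the time derivative of a polynomial evolution system without constant terms, whose linear part is triangular with $D^3$ on the diagonal. Let $R$ be a matrix differential operator whose value at zero fields is also triangular with $D^3$ on the diagonal. If a polynomial vector $\Psi$ satisfies $D_t\Psi=R\Psi$ and has no constant or linear terms, then $\Psi=0$.
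\end{lem}

\begin{proof}
Consider the terms of $\Psi$ of lowest degree $p\ge2$, and replace $D$ acting on the $i$th factor by $\xi_i$. On these terms $D_t-R$ acts as multiplication by $\sum_1^p\xi_i^3-(\sum_1^p\xi_i)^3\neq0$, plus a nilpotent operator commuting with it. This action is injective.
\end{proof}

\begin{lem}\label{kernel}
A vector over $\V$ annihilated by $\diag(\frac32\J,\Xi_0)$ is the gradient of a linear density of weight one.
\end{lem}

\begin{proof}
We may take the vector $(f_i,Y)$ homogeneous. By \eqref{H0}, the $f_i$ are constant and $\Ad(B,B;Y)=0$. Substitute $B=(D+q_1)\cdots(D+q_d)$, with new variables subject to $q_{d+1-i}=-q_i$. Look at the terms of lowest degree in \eqref{KW2}. Since \eqref{lin} is nondegenerate, all $\res W_i$ are constant. If their weight is zero, $Y$ is a constant multiple of $D^{-d}$, and we are done.

Otherwise all $\res W_i$ vanish. Discard all terms containing derivatives. The remaining parts of the components of $Y$ are annihilated by the Jacobian matrix of the elementary symmetric functions of $q_1,\dots,q_d$. This matrix is nonsingular because the $q_i$ are distinct. So the components of $Y$ have no constant terms. Since $\Ad(D^d,D^d;\cdot)$ is nondegenerate, the terms of lowest degree in $\Ad(B,B;Y)=0$ now force $Y=0$.
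\end{proof}

\begin{proof}[Proof of Proposition~\ref{complete}]
We may assume that $Q$ is homogeneous of weight $n$, that is, it raises weights by $n$. Order the fields as
\begin{equation*}
v_m\prec\dots\prec v_1\ (\prec v_0)\prec u_1\prec\dots\prec u_m .
\end{equation*}
The symbol $M(\xi)$ of the linear part of \eqref{sys} is lower triangular. It has $\xi^3$ on the diagonal and no zeros on the first subdiagonal, so it is a single Jordan block over $\mathbb C(\xi)$. The symbol $Q_1(\xi)$ of the linear part of $Q$ commutes with it. Hence
\begin{equation*}
Q_1=\alpha\xi^n+\sum_{i\ge1}\lambda_i(\xi)(M-\xi^3)^i,\qquad\alpha\in\mathbb C,\quad\lambda_i\in\mathbb C(\xi).
\end{equation*}

\emph{Step 1: if $\alpha=0$, then $Q=0$.} By Lemma~\ref{nonres} it suffices to show that $Q_1=0$. If not, let $i\geq1$ be the least index with $\lambda_i\ne0$. Then $Q_1$ vanishes above its $i$th subdiagonal and has no zeros on that subdiagonal. Choose $k\ge l$ such that $u_k$ stands $i$ places after $v_l$. One can take $(k,l)=(\lfloor i/2\rfloor+1,\lceil i/2\rceil)$ for even $N$ and $(k,l)=(\lceil i/2\rceil,\lfloor i/2\rfloor)$ for odd $N$. Let $\chi\ne0$ be the coefficient of $v_l$ in the $u_k$-component of $Q_1$.

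Let $S_2$ and $Q_2$ be the polarized symbols of the quadratic parts of \eqref{sys} and of $Q$, with variables $\xi_1,\xi_2$ for the two arguments. The quadratic part of the symmetry condition is
\begin{multline*}
M(\xi_1+\xi_2)Q_2(a,b)-Q_2(M(\xi_1)a,b)-Q_2(a,M(\xi_2)b)\\
=Q_1(\xi_1+\xi_2)S_2(a,b)-S_2(Q_1(\xi_1)a,b)-S_2(a,Q_1(\xi_2)b).
\end{multline*}
Let $a,b$ be the basis vectors of two fields $z',z''$, and take the component of a field $z$. We consider only the triples $(z;z',z'')$ with $z\preceq u_k\preceq z'$ and $v_l\preceq z''$.

In \eqref{sys}, every quadratic monomial in the equation for $v_j$ contains $v_j$, and the equations for $u_j$ and $v_j$ contain no $u_{j'}$ with $j'>j$. For our triples this has three consequences for the right-hand side.
\begin{itemize}
\item The first term involves only the components $v_j$ of $S_2$ with $j\ge l$. It vanishes unless $k=l$ and the triple is $(u_k;u_k,v_l)$.
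\item The second term vanishes, because $Q_1a$ involves only the $u_j$ with $j>k$.
\item In the third term both arguments involve only the $u_j$ with $j\geq k$. It vanishes unless the triple is $(u_k;u_k,v_l)$.
\end{itemize}
The left-hand side is $3\xi_1\xi_2(\xi_1+\xi_2)$ times the entry of $Q_2$ at the given triple, plus entries with $z$ moved earlier or with $z'$ or $z''$ moved later. By induction, $Q_2$ vanishes at all our triples other than $(u_k;u_k,v_l)$. At that triple we obtain
\begin{equation*}
3\xi_1\xi_2(\xi_1+\xi_2)\,Q_2=3\delta_{kl}(\xi_1^2-\xi_2^2)\chi(\xi_1+\xi_2)-3(\xi_1+\xi_2)^2\chi(\xi_2).
\end{equation*}
Setting $\xi_1=0$ gives $\chi=0$, a contradiction.

\emph{Step 2: if $\alpha\ne0$, then $n$ is positive and odd.} Clearly $n\ge0$. Set $v_j=0$ for $j\ge2$ if $N$ is even, and for $j\ge1$ if $N$ is odd. This locus is invariant. On it, the corresponding components of $Q$ satisfy a closed linear system and have no linear terms, so they vanish by Lemma~\ref{nonres}. Therefore $(Q^{u_1},Q^{v_1})$ satisfies the linearization of \eqref{TT} for even $N$, and $Q^{v_0}$ satisfies the linearized KdV equation for odd $N$.

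These components do not depend on the remaining fields $u_j$. To see this, adjoin a second copy of those fields with the same equations. The difference of the two versions of the components has no linear terms, so Lemma~\ref{nonres} applies to it. We thus obtain a symmetry of KdV or of \eqref{TT}, with the same $\alpha$ and $n$. The polynomial symmetries of KdV have odd order \cite{SW}, so it remains to treat \eqref{TT}.

By Lemma~\ref{nonres}, $Q^v$ vanishes at $v=0$. Rescale $v$ and let the scale tend to zero. This removes the terms $v_{xx}+(uv)_x$ and $4vv_x$ from \eqref{TT}, and turns $Q$ into a symmetry $Q^0$ of the truncated system, with linear part $\alpha D^n$. The case $n=0$ is impossible, since $u_\tau=u$ is not a symmetry of the Burgers equation.

The truncated system is the image of $\phi_t=\phi_{xxx}$, $\psi_t=\psi_{xxx}$ under
\begin{equation}\label{HC}
u=\phi_x/\phi,\qquad v=\phi\psi_x-\phi_x\psi .
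\end{equation}
The image of $\phi_\tau=D^n\phi$, $\psi_\tau=D^n\psi$ is polynomial in $u$, $v$ and their derivatives, because $\phi^2D^j(\psi/\phi)=(D-2u)^{j-1}v$ for $j\geq1$. Its linear part is $D^n$. By Lemma~\ref{nonres}, $Q^0$ is $\alpha$ times this image.

Both \eqref{TT} and $Q$ vanish at the constant solution $u=\kappa\ne0$, $v=0$, so their linearizations there commute. Taking $\phi=e^{\kappa x}$ in \eqref{HC}, we find that the symbols of these linearizations are
\begin{equation*}
\begin{pmatrix}(\xi+\kappa)^3-\kappa^3&\xi(\xi+\kappa)\\0&(\xi-\kappa)^3+\kappa^3\end{pmatrix},\qquad
\begin{pmatrix}\alpha\big((\xi+\kappa)^n-\kappa^n\big)&\pi(\xi)\\0&\alpha\big((\xi-\kappa)^n+\kappa^n\big)\end{pmatrix},
\end{equation*}
for some polynomial $\pi$. They commute only if
\begin{equation*}
6\kappa\,\xi\,\pi(\xi)=\alpha(\xi+\kappa)\big((\xi+\kappa)^n-(\xi-\kappa)^n-2\kappa^n\big).
\end{equation*}
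At $\xi=0$ this gives $\kappa^n+(-\kappa)^n=0$. Hence $n$ is odd.

\emph{Step 3.} If $\alpha\neq0$, then $n=2j+1$. By Proposition~\ref{main}(d), the linear part of $F_j$ has diagonal $\xi^n$. Step 1, applied to $Q-\alpha F_j$, gives $Q=\alpha F_j$.

Finally, let $h$ be a conserved density. Then $\J\,\delta h$ is a symmetry. It has no constant term, because the entries of $\J$ have positive weight. Hence $\J\,\delta(h-\sum_jc_jh_j)=0$ for some constants $c_j$. By Lemma~\ref{kernel}, $h-\sum_jc_jh_j$ is equivalent to a linear combination of the $u_k$.
\end{proof}

\section{Discussion}

The construction explains why only odd orders appear. The enlarged system has flows $\HH_0\delta\Phi_k$ for both parities of $k$, but $\sigma$ reverses those with even $k$. The even functionals $\Phi_{k+1}$ still play a role: their gradients transverse to $\Sigma$ are the vectors $\eta$ that link consecutive members of the Magri scheme.

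For $N=2$ every odd generator has weight one, and this is why $\K$ contains no inverse other than $D^{-1}$. For $N\ge3$ there are odd generators of higher weight. The operator $\J$, the densities and the flows remain local, but $\K$ is only shown to be rational. We do not claim that it is weakly nonlocal. Proposition~\ref{complete} does not cover symmetries that depend explicitly on $x$ or $t$.

The last two equations of \eqref{chain} close on the coefficients of $P$ and $B$. So for every $N$, system \eqref{sys} is a modification of an $N$-component analogue of \eqref{KK}. In the other direction, \eqref{HC} maps
\begin{equation*}
\phi_t=\phi_{xxx}+(v\phi)_x,\qquad\psi_t=\psi_{xxx}+(v\psi)_x
\end{equation*}
to \eqref{TT}. This system is of the symplectically invariant type studied by Tsuchida \cite{Tsu}. We expect the systems \eqref{sys} with even $N$ to be related in the same way to its vector versions, but we have not needed or proved this.

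\begin{thebibliography}{99}

\bibitem{Mag} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{DSK} A. De Sole, V. G. Kac, Non-local Poisson structures and applications to the theory of integrable systems, Jpn. J. Math. 8 (2013), 233--347.

\bibitem{TT1} D. Talati, R. Turhan, A bi-Hamiltonian integrable two component generalization of the third-order Burgers equation, arXiv:1210.6083.

\bibitem{TT2} D. Talati, R. Turhan, Two-component integrable generalizations of Burgers equations with nondiagonal linearity, J. Math. Phys. 57 (2016), no. 4; arXiv:1507.06005.

\bibitem{Svi} S. I. Svinolupov, On the analogues of the Burgers equation, Phys. Lett. A 135 (1989), 32--36.

\bibitem{TW} T. Tsuchida, T. Wolf, Classification of polynomial integrable systems of mixed scalar and vector evolution equations: I, J. Phys. A 38 (2005), 7691--7733.

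\bibitem{BLX} L. Bonora, Q. P. Liu, C. S. Xiong, The integrable hierarchy constructed from a pair of higher KdV hierarchies and its associated $W$ algebra, arXiv:hep-th/9408035.

\bibitem{Dic2} L. A. Dickey, On the constrained KP hierarchy II, arXiv:hep-th/9411005.

\bibitem{Kri} I. Krichever, Linear operators with self-consistent coefficients and rational reductions of KP hierarchy, Physica D 87 (1995), 14--19.

\bibitem{ANP} H. Aratyn, E. Nissimov, S. Pacheva, Construction of KP hierarchies in terms of finite number of fields and their abelianization, arXiv:hep-th/9306035.

\bibitem{LW} I. Loris, R. Willox, Symmetry reductions of the BKP hierarchy, J. Math. Phys. 40 (1999), 1420--1431.

\bibitem{Tsu} T. Tsuchida, New reductions of integrable matrix partial differential equations: $Sp(m)$-invariant systems, J. Math. Phys. 51 (2010), 053511.

\bibitem{DF} P. A. Damianou, R. L. Fernandes, From the Toda lattice to the Volterra lattice and back, Rep. Math. Phys. 50 (2002), 361--378.

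\bibitem{DSKV} A. De Sole, V. G. Kac, D. Valeri, Dirac reduction for Poisson vertex algebras, Commun. Math. Phys. 331 (2014), 1155--1190; arXiv:1306.6589.

\bibitem{Kar} A. Karasu (Kalkanl\i), Painlev\'e classification of coupled Korteweg--de Vries systems, J. Math. Phys. 38 (1997), 3616--3622.

\bibitem{Sak} S. Yu. Sakovich, Coupled KdV equations of Hirota--Satsuma type, J. Nonlinear Math. Phys. 6 (1999), 255--262; Addendum, ibid. 8 (2001), 311--312.

\bibitem{KKS} A. Karasu (Kalkanl\i), A. Karasu, S. Yu. Sakovich, A strange recursion operator for a new integrable system of coupled Korteweg--de Vries equations, Acta Appl. Math. 83 (2004), 85--94.

\bibitem{Ser} A. Sergyeyev, A strange recursion operator demystified, J. Phys. A 38 (2005), L257--L262.

\bibitem{Dic1} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd ed., World Scientific, 2003.

\bibitem{KW} B. A. Kupershmidt, G. Wilson, Modifying Lax equations and the second Hamiltonian structure, Invent. Math. 62 (1981), 403--436.

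\bibitem{SW} J. A. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998), 410--434.

\end{thebibliography}

\end{document}
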